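\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\depth{\operatorname{depth}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\hsup{\operatorname{hsup}}
\def\Im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\pd{\operatorname{pd}}
\def\qpd{\operatorname{qpd}}
\def\soc{\operatorname{Soc}}
\def\Tor{\operatorname{Tor}}
\begin{document}
\title[Depth formulas for quasi-projective dimension]{An elementary proof of the depth formulas for quasi-projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gheibi, Jorgensen and Takahashi showed that a finitely generated module of finite quasi-projective dimension over a local ring satisfies the Auslander--Buchsbaum formula and the depth formula.
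We obtain both theorems from one short induction on the depth of a module.
The proof uses no spectral sequences, derived categories or depth of complexes, and it does not assume either formula for modules of finite projective dimension.
\end{abstract}
\maketitle

\section{Introduction}

Two basic equalities govern the depth of a finitely generated module of finite projective dimension over a commutative Noetherian local ring: the Auslander--Buchsbaum formula \cite{AB}, and Auslander's formula for the depth of a tensor product \cite[Theorem 1.2]{A}.
Gheibi, Jorgensen and Takahashi \cite{GJT} found that both survive when the resolution of a module $M$ is replaced by a bounded complex of projective modules whose homology modules are finite direct sums of copies of $M$.
Such complexes define the \emph{quasi-projective dimension} $\qpd_RM$ (see Definition \ref{qpd}).
The purpose of this paper is to give a simple proof of their two results, which are Theorems 1.1 and 1.2 of \cite{GJT}.

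\begin{thm}\label{intro1}
Let $R$ be a commutative Noetherian local ring.
Every finitely generated $R$-module $M$ with $\qpd_RM<\infty$ satisfies
$$
\qpd_RM=\depth R-\depth M.
$$
\end{thm}

\begin{thm}\label{intro2}
Let $R$ and $M$ be as in Theorem \ref{intro1}.
Every finitely generated $R$-module $N$ with $\Tor^R_{>0}(M,N)=0$ satisfies
$$
\depth M+\depth N=\depth R+\depth(M\otimes_RN).
$$
\end{thm}

The proofs in \cite[Theorems 4.4 and 4.11]{GJT} apply the classical formulas to a cokernel of finite projective dimension, and then compare that cokernel with $M$.
The first comparison involves a change of rings, justified by a spectral sequence, and the second is a separate induction.
Later, Ferraro and Lyle \cite[Theorem 3.5]{FL} proved a derived version of Theorem \ref{intro2}, taking as input Theorem \ref{intro1} and the derived depth formula for finite projective dimension.
The shortest arguments we know are those of Matsui \cite[Section 4]{M} and of Chen, Hu and Yang \cite[Section 4]{CHY}, who work more generally with complexes.
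They compute the depth of a complex, by a filtration in the derived category and by \cite[Theorem 2.3]{I} respectively, and then invoke the Auslander--Buchsbaum formula for complexes.

Our argument needs neither of these two steps.
If $F$ is a minimal quasi-projective resolution of $M$ and $M,N$ are nonzero, we show directly that
$$
\depth N-\depth(M\otimes_RN)=\sup F-\hsup F.
$$
The case $N=R$ gives Theorem \ref{intro1}, and the fact that the right-hand side does not involve $N$ gives Theorem \ref{intro2}.
The equality comes from Lemma \ref{key}, whose proof uses only socles and the long exact sequence attached to a nonzerodivisor.
We do not treat the extensions to complexes found in \cite{CHY,FL,M}.

The statement of Lemma \ref{key} is not new: it follows from Iyengar's results on the depth of complexes \cite[Section 2]{I}, and \cite{CHY} uses those results in this way when $N=R$.
The induction that proves it is modeled on Auslander's proof of \cite[Theorem 1.2]{A}, where $F$ is the minimal free resolution of a module; its socle step also appears in \cite[Lemma 4.3]{GJT}.
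Our observation is that this induction does not require $F$ to be a resolution, and so can be run on the quasi-projective resolution itself.

Section 2 fixes notation and proves two standard facts on complexes.
In Section 3 we prove Lemma \ref{key}, and deduce Theorems \ref{intro1} and \ref{intro2} as Theorems \ref{ABF} and \ref{DF}.

\section{Preliminaries}

\begin{conv}\label{conv}
From now on $(R,\m)$ is a commutative Noetherian local ring, and tensor products are taken over $R$.
The socle of a module $L$ is $\soc L=(0:_L\m)$.
For a finitely generated module $L\ne0$, the common length of the maximal $L$-regular sequences in $\m$ is the integer $\depth L$; we put $\depth0=\infty$.
We use only the following facts about depth; see \cite[Section 1.2]{BH}.
\begin{enumerate}[(1)]
\item
One has $\depth L=0$ if and only if $\soc L\ne0$.
\item
Finitely many finitely generated modules of positive depth have a common nonzerodivisor in $\m$.
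\item
If $x\in\m$ is a nonzerodivisor on $L$, then $\depth L/xL=\depth L-1$.
\item
One has $\depth L^{\oplus a}=\depth L$ for each integer $a>0$.
\end{enumerate}
\end{conv}

\begin{defn}
For a complex $X$ with differentials $\partial_i:X_i\to X_{i-1}$, write
$$
\sup X=\sup\{i\mid X_i\ne0\},\qquad \hsup X=\sup\{i\mid\H_i(X)\ne0\}.
$$
By a \emph{minimal complex} we mean a bounded complex $F$ of free modules of finite rank with $\partial_i(F_i)\subseteq\m F_{i-1}$ for all $i$.
\end{defn}

\begin{defn}[{\cite[Definition 3.1]{GJT}}]\label{qpd}
Let $M$ be a nonzero $R$-module.
A \emph{finite quasi-projective resolution} of $M$ is a bounded complex $P$ of projective modules, not necessarily finitely generated, with $\H_i(P)\cong M^{\oplus a_i}$ for some integers $a_i\ge0$ that are not all zero.
The \emph{quasi-projective dimension} $\qpd_RM$ is the infimum of $\sup P-\hsup P$ over all such $P$, and is $\infty$ if there is none.
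One sets $\qpd_R0=-\infty$.
\end{defn}

The two lemmas below are well known; compare \cite[Propositions 3.4 and 4.1]{GJT} for the first, and the beginning of the proof of \cite[Theorem 4.11]{GJT} for the second.
We give direct proofs to keep the paper self-contained.

\begin{lem}\label{min}
Let $P$ be a bounded complex of projective modules with finitely generated homology.
Then there is a minimal complex $F$ with $\sup F\le\sup P$ and $\H_i(F)\cong\H_i(P)$ for all $i$.
\end{lem}

\begin{proof}
We modify $P$ one degree at a time, from the bottom up.
Put $B_j=\Im\partial_{j+1}$, and suppose that for all $j<i$ the module $P_j$ is free of finite rank and $B_j\subseteq\m P_j$.
This is true for $i\ll0$.

The module $P_i/B_i$ is finitely generated, since its quotient by $\H_i(P)$ embeds in $P_{i-1}$.
Choose a surjection $\pi:G\to P_i/B_i$ with $G$ free of finite rank and $\Ker\pi\subseteq\m G$, and lift the projection $P_i\to P_i/B_i$ to a map $g:P_i\to G$.
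By Nakayama's lemma $g$ is surjective, so $Q=\Ker g$ is a direct summand of $P_i$ contained in $B_i$.
As $Q$ is projective, there is a map $\sigma:Q\to P_{i+1}$ such that $\partial_{i+1}\sigma$ is the inclusion of $Q$ in $P_i$.
That inclusion is split injective, hence so is $\sigma$.

Replace $P$ with its quotient by the exact subcomplex $0\to\sigma(Q)\to Q\to0$.
The terms remain projective, $\sup P$ does not increase, and neither the homology nor the modules $P_j,B_j$ with $j<i$ change.
In degree $i$ the new term is $G$, and the new boundaries are $g(B_i)\subseteq\Ker\pi\subseteq\m G$.
Thus our supposition now holds for $i+1$.
Since $P$ is bounded, finitely many steps produce $F$.
\end{proof}

\begin{lem}\label{kun}
Let $F$ be a bounded complex of free modules, and $N$ a module with $\Tor_{>0}^R(\H_i(F),N)=0$ for all $i$.
Then $\H_i(F\otimes N)\cong\H_i(F)\otimes N$ for all $i$.
\end{lem}

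\begin{proof}
The cycles $Z_i$ and boundaries $B_i$ of $F$ fit into exact sequences
$$
0\to Z_i\to F_i\to B_{i-1}\to0,\qquad 0\to B_i\to Z_i\to\H_i(F)\to0.
$$
If $\Tor^R_{>0}(-,N)$ vanishes on $B_{i-1}$, then it vanishes on $Z_i$ by the first sequence, and so on $B_i$ by the second.
As $B_i=0$ for $i\ll0$, it vanishes on every $B_i$.
Hence both sequences stay exact after tensoring with $N$.
They then identify $Z_i\otimes N$ and $B_i\otimes N$ with the cycles and boundaries of $F\otimes N$, and the quotient with $\H_i(F)\otimes N$.
\end{proof}

\section{The Two Depth Formulas}

Both theorems rest on the following lemma, which concerns complexes whose top homology module has the least depth.

\begin{lem}\label{key}
Let $F$ be a minimal complex and $N$ a finitely generated module such that $F\otimes N$ is not exact.
Put $H_i=\H_i(F\otimes N)$ and $h=\hsup(F\otimes N)$.
If $\depth H_h\le\depth H_i$ for all $i$, then
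$$
\depth N-\depth H_h=\sup F-h.
$$
\end{lem}

\begin{proof}
Set $s=\sup F$ and $d=\depth H_h$.
We induct on $t=\depth N$, which is finite since $N\ne0$.

Let $t=0$.
The socle of $F_s\otimes N$ is nonzero, and the differential kills it, being a matrix with entries in $\m$.
As $F_{s+1}=0$, this socle lies in $H_s$.
Hence $h=s$ and $d=0$, as required.

Let $t>0$.
Choose a nonzerodivisor $x\in\m$ on $N$; if $d>0$, choose it to be a nonzerodivisor on every $H_i$ as well.
The module $N'=N/xN$ has depth $t-1$.
With $H'_i=\H_i(F\otimes N')$, the sequence $0\to N\xrightarrow{x}N\to N'\to0$ induces exact sequences
$$
0\to H_i/xH_i\to H_i'\to(0:_{H_{i-1}}x)\to0.
$$

If $d>0$, then $H'_i\cong H_i/xH_i$ for all $i$, so the depth of each nonzero homology module drops by one.
The top homology module of $F\otimes N'$ is therefore $H'_h$, and its depth $d-1$ is still the least.
Induction gives $(t-1)-(d-1)=s-h$.

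If $d=0$, then $H'_i=0$ for $i>h+1$, while $H'_{h+1}\cong(0:_{H_h}x)\supseteq\soc H_h\ne0$.
The top homology module of $F\otimes N'$ is therefore $H'_{h+1}$, and its depth is $0$, the least possible.
Induction gives $(t-1)-0=s-(h+1)$.

In both cases $t-d=s-h$.
\end{proof}

\begin{rem}
When $d=0$, the homology modules of $F\otimes N'$ need not be direct sums of copies of one module, even if those of $F\otimes N$ are.
The hypothesis of Lemma \ref{key} is weak enough to survive this step.
This is what allows the induction to continue until $\depth N=0$ without changing the ring or the complex $F$.
\end{rem}

\subsection{The Auslander--Buchsbaum Formula}

We first apply the lemma with $N=R$.

\begin{thm}\label{ABF}
Let $M$ be a finitely generated $R$-module with $\qpd_RM<\infty$.
Then
$$
\qpd_RM=\depth R-\depth M.
$$
If $M\ne0$, then $M$ has a minimal quasi-projective resolution, and every such resolution $F$ satisfies $\sup F-\hsup F=\qpd_RM$.
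\end{thm}

\begin{proof}
If $M=0$, both sides are $-\infty$, so let $M\ne0$.
The nonzero homology modules of a minimal quasi-projective resolution $F$ of $M$ all have the same depth as $M$.
Hence Lemma \ref{key} with $N=R$ gives
$$
\sup F-\hsup F=\depth R-\depth M.
$$
For any finite quasi-projective resolution $P$ of $M$, Lemma \ref{min} provides a minimal one $F$ with $\sup F-\hsup F\le\sup P-\hsup P$.
So the infimum defining $\qpd_RM$ equals $\depth R-\depth M$.
\end{proof}

\subsection{The Depth Formula}

We now apply the lemma to the same complex and a different module.

\begin{thm}\label{DF}
Let $M$ and $N$ be finitely generated $R$-modules with $\qpd_RM<\infty$ and $\Tor^R_{>0}(M,N)=0$.
Then
$$
\depth M+\depth N=\depth R+\depth(M\otimes N).
$$
\end{thm}

\begin{proof}
If $M$ or $N$ is zero, both sides are $\infty$.
Otherwise $M\otimes N\ne0$ by Nakayama's lemma.
Take a minimal quasi-projective resolution $F$ of $M$, with $\H_i(F)\cong M^{\oplus a_i}$.
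By Lemma \ref{kun} we have $\H_i(F\otimes N)\cong(M\otimes N)^{\oplus a_i}$.
Thus $\hsup(F\otimes N)=\hsup F$, and the nonzero homology modules of $F\otimes N$ all have the same depth as $M\otimes N$.
Lemma \ref{key} and Theorem \ref{ABF} yield
\[
\depth N-\depth(M\otimes N)=\sup F-\hsup F=\depth R-\depth M.\qedhere
\]
\end{proof}

The classical formulas were not used above, and they follow as special cases.

\begin{cor}
Let $M\ne0$ and $N$ be finitely generated $R$-modules with $\pd_RM<\infty$.
\begin{enumerate}[\rm(1)]
\item
{\rm(Auslander and Buchsbaum \cite{AB})} One has $\pd_RM=\depth R-\depth M$.
\item
{\rm(Auslander \cite{A})} If $\Tor^R_{>0}(M,N)=0$, then $\depth M+\depth N=\depth R+\depth(M\otimes N)$.
\end{enumerate}
\end{cor}

\begin{proof}
The minimal free resolution $F$ of $M$ is a minimal quasi-projective resolution with $\sup F=\pd_RM$ and $\hsup F=0$.
Apply Theorems \ref{ABF} and \ref{DF}.
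\end{proof}

\end{document}
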